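# Sublinear Non-Adaptive Recovery from Edit Distance Oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many edit distance queries, fixed in advance, are needed to recover an unknown sequence of length at most $n$. For the Hamming distance on binary sequences, coin weighing gives the optimal $\Theta(n/\log n)$. For the edit distance, the best known non-adaptive strategies use $\Theta(n)$ queries and learn a constant number of bits from each.

We give the first sublinear non-adaptive strategy. A single set of $O(n/\log n)$ binary queries of length $O(n)$ exactly recovers all but an $\exp(-n^{\Omega(1)})$ fraction of the binary sequences of every length up to $n$. This determines the average-case query complexity up to a constant factor, and shows that neither adaptivity nor extra characters improve it.

We also show that large alphabets behave differently. Over an alphabet of size $n$, non-adaptive recovery of every input requires $\Omega(n^{3/2}/\log n)$ queries of length $O(n)$. Adaptive edit distance recovery and non-adaptive Hamming recovery both take only $O(n\log n)$.

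## 1 Introduction

An oracle holds a sequence $s$ of unknown length at most $n$. It answers a query sequence $q$ with the edit distance $d_L(s,q)$, and the goal is to recover $s$ from few answers. Hu, Li, Woodruff, Zhang and Zhang [1] introduced this problem as a *non-decomposable* counterpart of coin weighing and Mastermind. The non-adaptive case is of particular interest, because a fixed query set defines a Lipschitz embedding $s\mapsto(d_L(s,q))_q$, and recovery means that this embedding loses no information.

An answer carries $O(\log n)$ bits, so $\Omega(n/\log n)$ queries are necessary. For binary inputs, [1] gave non-adaptive strategies with $n+1$ queries using one extra character, and with $O(n^2)$ binary queries. The same authors recently reduced the latter to $2n+2$ [2]. Each of these strategies reads about one input position per query.

For a decomposable distance, a query can instead return a sum over many chosen positions, and this is how coin weighing attains $O(n/\log n)$ [4, 5]. The edit distance resists this approach. Shifting a long stretch of an alignment costs $O(1)$ and changes every term of the intended sum, so the oracle, rather than the query, decides which positions are read.

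### 1.1 Our Contribution and Results

**Assumptions.** As in [1], the input length is unknown and queries have length $O(n)$. A query set $\mathcal Q$ *identifies* a binary sequence $s$ if no other binary sequence, of any length, has the same distances to $\mathcal Q$.

#### 1.1.1 Non-adaptively Querying the Edit Distance Oracle, Optimally

**Theorem 1.1 (Sublinear Non-adaptive Recovery).** *There is a constant $\delta>0$ such that, for all large $n$, some set $\mathcal Q$ of $O(n/\log n)$ binary queries of length $O(n)$ has the following property. For every $\ell\le n$, the set $\mathcal Q$ identifies all but an $\exp(-n^\delta)$ fraction of $\{0,1\}^\ell$.*

The guarantee needs no assumption on the competing sequences. A decoder that outputs the unique consistent sequence, and otherwise reports failure, is therefore never wrong. The number of queries is optimal even among adaptive randomized strategies that use extra characters and succeed on only half of the inputs (Theorem 4.1).

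Theorem 1.1 is an average-case statement. We do not determine the complexity of recovering *every* binary input non-adaptively. Our query set comes from the probabilistic method, and we make no claim about decoding time.

#### 1.1.2 A Polynomial Lower Bound for Large Alphabets

The third open problem of [1] asks about non-binary alphabets. When the oracle measures edit distance on the original alphabet, we show that non-adaptive recovery has a polynomial overhead.

**Theorem 1.2 (Lower Bound for Large Alphabets).** *Let $|\Sigma|=\sigma\ge2$. Any randomized non-adaptive algorithm that recovers every $s\in\Sigma^{\le n}$ with probability at least $2/3$, using queries of length $O(n)$, makes*
$$\Omega\big(\sigma\sqrt{\min(\sigma,n)}\,/\log n\big)$$
*queries. This holds with any number of extra characters.*

For $\sigma=n$ the bound is $\Omega(n^{3/2}/\log n)$, while counting gives only $\Omega(n)$. Adaptively, $O(n\log n)$ queries suffice, since edit distance queries simulate the subsequence queries of [8]. For the Hamming distance on $\Sigma^n$, $O(n\log n)$ non-adaptive queries suffice [6, 7].

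**Summary.** Table 1 lists the non-adaptive bounds.

| Alphabet size | Inputs recovered | Queries | Extra characters | Source |
|---|---|---|---|---|
| $2$ | all | $n+1$ | 1 | [1] |
| $2$ | all | $2n+2$ | 0 | [2] |
| $2$ | almost all | $\Theta(n/\log n)$ | 0 | Theorems 1.1 and 4.1 |
| $\sigma$ | all | $O(\sigma^2n)$ | 0 | [2] |
| $\sigma$ | all | $\Omega(\sigma\sqrt{\min(\sigma,n)}/\log n)$ | any | Theorem 1.2 |

*Table 1: Non-adaptive recovery from an edit distance oracle.*

### 1.2 Paper Roadmap

Section 2 gives definitions and basic lemmas, and Section 3 outlines our techniques. Sections 4 and 5 prove Theorems 1.1 and 1.2. Related work and open problems follow in Sections 6 and 7.

## 2 Preliminaries

Substrings are contiguous, and logarithms are to base 2. The *imbalance* of a binary sequence is its number of 1's minus its number of 0's.

**Definition 2.1 (Excess Cost).** Let $c(u,v)=d_L(u,v)-|v|+|u|$. Equivalently, $c(u,v)$ is the minimum, over alignments, of the number of substitutions plus twice the number of unaligned characters of $u$.

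The empty query reveals $|s|$, so we may assume that the oracle returns $c(s,q)$. We use four standard facts.

- **(C1)** $c(u,v_1v_2)=\min_{u=u_1u_2}\big(c(u_1,v_1)+c(u_2,v_2)\big)$.
- **(C2)** $c(u,v)=0$ exactly when $u$ is a subsequence of $v$. For a character $e$, $c(u,e^P)$ is at least the number of characters of $u$ other than $e$, with equality if $|u|\le P$.
- **(C3)** Deleting a character from $u$, or inserting one into $v$, does not increase $c(u,v)$. The reverse operations increase it by at most 2. A substitution in $u$ changes it by at most 1.
- **(C4)** For characters $a,b$, we have $c(au,v)+c(ub,v)\le c(aub,v)+c(u,v)$. This is the Monge property: the two alignment paths on the right must meet, and their ends can be exchanged.

**Definition 2.2 (Cells and Slots).** Cut a binary sequence into *cells* by making each occurrence of $10$ a cell and each remaining character a cell. A 1 in the $t$-th cell *occupies slot* $2t-1$, and a 0 in that cell occupies slot $2t$. Let $s_{>p}$ be the suffix of $s$ in slots greater than $p$. Let $\alpha_p$ be the length-$p$ prefix of $1010\cdots$.

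The slots give the leftmost embedding of $s$ into $1010\cdots$, so the occupied slots determine $s$. A list of cells from $\{0,1,10\}$ is valid exactly when no cell $1$ is followed by a cell $0$. A sequence with $t$ cells is a subsequence of $(10)^A$ exactly when $t\le A$, and the embedding is unique when $t=A$.

The next two lemmas are a form of the alternating-prefix technique of [2].

**Lemma 2.3 (Absorption).** *Let $\alpha$ be an alternating sequence, and remove from $u$ its longest prefix that is a subsequence of $\alpha$. What remains has at most $c(u,\alpha)$ ones and at most $c(u,\alpha)$ zeros. The same holds with suffix in place of prefix.*

*Proof.* At most $k=c(u,\alpha)$ substitutions and deletions turn $u$ into a subsequence of $\alpha$. Each can be undone after inserting two characters into the alternating sequence. So $u$ embeds into $\alpha$ extended by $2k$ alternating characters, and the extension contains $k$ ones and $k$ zeros. ∎

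**Lemma 2.4 (Direct Reading).** *If $|s|\le n$ and $v$ begins with $0^n$ or $1^n$, then $c(s,\alpha_pv)=c(s_{>p},v)$.*

*Proof.* The inequality $\le$ follows from (C1) and (C2). Conversely, take an optimal split in (C1). Move the remainder given by Lemma 2.3 from $\alpha_p$ into the first run of $v$, which does not increase the cost. The part now aligned with $v$ has $s_{>p}$ as a suffix, so (C3) finishes the proof. ∎

Thus the queries $\alpha_p0^n$ and $\alpha_p1^n$ count the ones and zeros of $s_{>p}$. Comparing $p-1$ with $p$ shows whether slot $p$ is occupied.

Define the *gain* $\gamma(u,v)=|u|/2-c(u,v)$. Let $G_v(x)$ be its mean over uniform $u\in\{0,1\}^x$, interpolated linearly between integers.

**Lemma 2.5 (Mean Gain).** *The function $G_v$ is concave, and $G_v(0)=0$. If $v$ has at most $r$ runs, then $G_v(x)\le3\sqrt{rx}$ for integers $x$. If $v$ has $(1^M0^M)^r$ as a substring, then $G_v(x)\ge\sqrt{rx}/5$ for integers $r\le x\le rM$.*

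*Proof.* Concavity follows by taking expectations in (C4).

For the upper bound we may assume $x\ge r$. Let $S_i$ be the imbalance of the first $i$ characters of $u$. By (C1) and (C2), twice the gain is at most the sum of the absolute increments of $S$ over some $r$ disjoint intervals. Put $t=\lceil\sqrt{x/r}\rceil$. Let $Y_i$ be the multiple of $t$ most recently visited by $S$, and let $N_i$ count the changes of $Y$ up to time $i$. The sum of increments is at most $tN_x+2tr$. Since $(S_i-Y_i)^2+t^2N_i-i$ is a martingale, $\mathbb EN_x\le x/t^2$. The bound follows.

For the lower bound, split $u$ into $r$ nearly equal parts, and align each with a run of its majority character. A part of length $k\ge x/(2r)$ has mean gain $\frac12\mathbb E|S_k|\ge\frac12\sqrt{k/3}$. ∎

**Lemma 2.6 (Anti-concentration).** *Let $Z_j$ be independent integer random variables with $\Pr[Z_j=0]\ge1/2$, and let $\Lambda=\sum_j\Pr[Z_j\ne0]$. Then $\Pr[\sum_jZ_j=0]\le(1+\Lambda)^{-1/2}$.*

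*Proof.* Put $p_{jv}=\Pr[Z_j=v]$ for $v\neq0$. The characteristic function $\varphi_j$ of $Z_j$ satisfies $1-|\varphi_j(t)|^2\ge2\sum_vp_{jv}\sin^2(vt/2)$. For $\Lambda>0$, Jensen's inequality gives
$$\prod_j|\varphi_j(t)|\le\sum_{j,v}\frac{p_{jv}}\Lambda\,e^{-\Lambda\sin^2(vt/2)}.$$
Over $t\in[0,2\pi]$, the mean of each exponential is at most the mean of $(1+\Lambda\sin^2t)^{-1}$, which equals $(1+\Lambda)^{-1/2}$. ∎

## 3 Our Techniques

We build queries whose optimal alignments are held in place by the input's own fluctuations. A query consists of polynomially many long alternating *arms*, joined by short *links* made of runs, and followed by a *tail*. An arm absorbs a fixed number of cells at no cost. Deleting one of its characters tests whether one slot is occupied. To add up many such tests in one answer, we establish three properties.

1) *Confinement.* The tail is slightly cheaper per character than a constant run. This stops the links from stretching far, whatever the input length. Each link therefore falls in a small window of the input, and all windows can be read directly with $o(n/\log n)$ queries.

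2) *Separation.* The runs of a link settle at extremes of the input's imbalance walk, whose fluctuations far exceed the combined effect of all tests. All near-optimal alignments then pass through a common point in every link. This makes the answer *exactly* a sum of one term per arm.

3) *Locking.* An arm may still have several tied positions, which would blur its test. A local modification of the input shows that its position is unique with constant probability. Templates with disjoint windows give independent attempts.

Once the windows are known, the remaining answers behave like coin weighings.

For large alphabets, we hide a two-character input among long runs of those characters. A query that contains only a few copies of them can match all of these copies inside the runs, and so learns nothing about the hidden part.

## 4 Recovery with Non-Adaptive Edit Distance Oracle Queries

We begin with the counting bound of [1], in average-case form.

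**Theorem 4.1.** *Any algorithm that recovers a uniform $s\in\{0,1\}^n$ with probability at least $1/2$ makes at least $(n-1)/\log(n+1)$ queries.*

*Proof.* For any query $q$, the answer lies between $\big||q|-n\big|$ and $\max(|q|,n)$, so it has at most $n+1$ values. After fixing its randomness, an algorithm with $k$ queries has at most $(n+1)^k$ outputs. ∎

The upper bound reduces to the following statement about one range of lengths.

**Proposition 4.2.** *For large $n$, there is a set of $O(n/\log n)$ binary queries of length $O(n)$ with the following property. For each $\ell\in[0.8n,0.9n]$ and all but an $\exp(-\Omega(n^{0.001}))$ fraction of $s\in\{0,1\}^\ell$, every binary sequence with the same answers has length $\ell$ and agrees with $s$ on the first $\lceil n/2\rceil$ characters.*

*Proof of Theorem 1.1.* Edit distance is invariant under reversing both sequences. Adding the reversed queries to those of Proposition 4.2 therefore determines both halves of $s$. Do this at each scale $\lceil1.2n\cdot1.1^{-i}\rceil$ that is at least $n/\log n$. These scales cover all lengths in $[n/\log n,n]$, and the numbers of queries sum to $O(n/\log n)$. Every shorter input is identified by the empty query and the queries $\alpha_p0^n,\alpha_p1^n$ with $p\le2n/\log n$. ∎

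### 4.1 Query Sequence Construction

We use the following parameters, rounded to integers:
$$B=n^{0.001},\quad K=n^{0.01},\quad m=n^{0.06},\quad\lambda=n^{0.91},\quad P=n^{0.925},\quad w=n^{0.985}.$$
Also put $A=\lceil n/(2K)\rceil$, $E=B\sqrt n$ and $N=(K+1)A+w$. The link and the tail are
$$L=0^P(1^P0^P)^m,\qquad T=0^n\big(1^{1600\lambda}0^{1600\lambda}\big)^{\lceil n/\lambda\rceil}.$$
For $b\in[B]$, *template* $b$ is
$$q_b=(10)^{A_0}\,L\,(10)^{A_1}\,L\cdots L\,(10)^{A_K}\,T,$$
where $A_0=A+3bw$, $A_K=A-3bw$, and $A_j=A$ otherwise. The block $(10)^{A_j}$ is *arm* $j$, and *link* $j$ precedes it for $1\le j\le K$. The template has length $O(n)$.

A *probe* is a vector $\pi\in\{0,1,\dots,2A\}^{K-1}$. The query $q_{b,\pi}$ is obtained from $q_b$ by deleting character $\pi_j$ of arm $j$ whenever $\pi_j\ne0$.

We name some sets of input cells.

- For $j\in[K]$, the *window* $W_{b,j}$ consists of the cells with index within $w$ of $jA+3bw$.
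- The window $W_*$ consists of the cells with index within $w$ of $(K+1)A$.
- For $j\in[K-1]$, *segment* $j$ consists of the cells with index in $(jA+4Bw,\,(j+1)A]$.

No two windows overlap or are adjacent. Segment $j$ lies between $W_{b,j}$ and $W_{b,j+1}$ for every $b$, and it meets no window.

The query set has two parts.

**Direct queries.** We ask the empty query and the queries $\alpha_p0^n$, $\alpha_p1^n$, $\alpha_pT$ for two kinds of $p$:

- the multiples of $\Gamma=\lceil n^{0.4}\rceil$ in $[0,2n]$;
- the values $2t-2,\,2t-1,\,2t$ for every cell $t\le N$ outside the segments.

There are $O(n^{0.6}+A+KBw)=O(n^{0.996})$ direct queries.

**Weighing queries.** For each $b$ we ask $J=\lceil Cn/(B\log n)\rceil$ queries $q_{b,\pi}$, where $C$ is a large constant. All probe coordinates are independent. Each is $0$ with probability $1/2$, and otherwise uniform in $[2A]$.

For the analysis, put $L^\infty=0^n(1^n0^n)^m$, $h=G_{L^\infty}$ and $g=G_T$. Lemma 2.5 gives
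$$h(x)\le6\sqrt{mx}\ \text{ for all }x,\qquad h(x)\ge\sqrt{mx}/5\ \text{ for }m\le x\le n.\tag{1}$$
With $r=\lceil n/\lambda\rceil$, it also gives $g(x)\le6\sqrt{rx}$ and $g(1600n)\ge8\sqrt{rn}$. By concavity,
$$\text{every slope of }g\text{ on }[n/50,\,n]\text{ is }\Theta(\lambda^{-1/2}).\tag{2}$$

### 4.2 Confinement

**Definition 4.3 (Regular Sequence).** A sequence $s$ with $3n/4\le|s|\le n$ is *regular* if the following hold.

- **(R1)** Every substring with $t$ cells has length within $2E$ of $4t/3$.
- **(R2)** Every substring $u$ has $|\gamma(u,L^\infty)-h(|u|)|\le2E$.
- **(R3)** Every suffix $u$ has $|\gamma(u,T)-g(|u|)|\le2E$.
- **(R4)** Every substring $u$ inside a window has absolute imbalance at most $B\sqrt{|u|}$.
- **(R5)** Every substring $u$ inside a window with $|u|\ge\sqrt n$ contains a substring of imbalance at least $\sqrt{|u|}/B$, and one of imbalance at most $-\sqrt{|u|}/B$. It also contains at least $|u|/100$ occurrences of $10010$ or $10110$.

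The sequence is *strongly regular* if, in addition, (R1)–(R3) hold with $E$ in place of $2E$.

With probability $1-\exp(-\Omega(B^2))$, all prefixes of a uniform infinite sequence with length in $[3n/4,n]$ are strongly regular. To see this, take a union bound over the substrings of the first $n$ characters. Conditions (R1)–(R4) and the occurrence count follow from McDiarmid's bounded differences inequality; here the number of cells is the length minus the number of occurrences of $10$. For the rest of (R5), use $\lfloor B^2/2\rfloor$ disjoint blocks of length $\lceil|u|/B^2\rceil$. Each has the required imbalance with constant probability.

**Definition 4.4 (Parse).** A *parse* of $s$ for template $b$ cuts $s$ into consecutive, possibly empty pieces: one for each arm, one for each run of each link, and one for the tail. The piece of arm $j$ must have at most $A_j$ cells. A run piece may have any length, and its *color* is the character of its run.

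The *cost* is the number of characters in run pieces that differ from their color, plus $c(\text{tail piece},T)$. A parse is *near-optimal* if its cost is within $2K$ of the minimum. It is *confined* if all cuts bounding pieces of link $j$ lie in the middle half of $W_{b,j}$, for every $j$, and the tail piece starts in the middle half of $W_*$.

A *stretched* template is obtained by changing one $A_j$, with $j\in[K-1]$, from $A$ to $A+3$, while keeping the same windows.

**Lemma 4.5 (Confinement).** *Let $s$ be regular. For any template, stretched or not, every near-optimal parse is confined. Its run pieces have length at most $P$. Each run piece other than the first and last of its link has length at least $n^{0.905}$.*

*Proof.* Stretching changes only the error terms below, so we ignore it. Put $y_0=|s|-\frac43(K+1)A$, which lies in $[n/13,n/3]$.

Given a parse, let $x_j$ be the total length of the pieces of link $j$, and let $X=\sum_jx_j$. Let $F$ be $\frac43(K+1)A$ minus the total length of the arm pieces. By (R1), $F\ge-O(KE)$. Define
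$$\Phi(x,F)=-F/2+\sum_jh(x_j)+g(y_0+F-X).$$
By (R2) and (R3), the quantity $|s|/2-\text{cost}$ is at most $\frac23(K+1)A+\Phi(x,F)+O(KE)$.

Conversely, take any link lengths $x'$ with sum at most $n/20$. Give arm $j$ exactly $A_j$ cells and color each link optimally. By (R1)–(R3) and (2), this parse attains at least $\frac23(K+1)A+\Phi(x',0)-O(KE)$. Hence every near-optimal parse satisfies
$$\Phi(x,F)\ge\Phi(x',0)-O(KE)\quad\text{for all such }x'.\tag{3}$$
Note that $KE=O(n^{0.511})$, while $m\sqrt\lambda=\Theta(n^{0.515})$.

*Links are short.* Take $x'=0$, and bound $g$ by a tangent at $y_0$, of slope $\kappa=\Theta(\lambda^{-1/2})$. With (1) and Cauchy–Schwarz we obtain
$$(1/2-\kappa)F+\kappa X\le6\sqrt{mKX}+O(KE).$$
Therefore $X=O(Km\lambda)=O(n^{0.98})$ and $|F|=O(n^{0.525})$.

No arm piece exceeds length $\frac43A_j+O(E)$. So each partial sum of arm piece lengths is within $|F|+O(KE)$ of the corresponding sum of the values $\frac43A_j$. By (R1), link $j$ lies within $O(n^{0.98})=o(w)$ cells of the center of $W_{b,j}$. The same argument applies to the start of the tail, so the parse is confined.

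*Links are not too short.* Suppose $x_j\le\varepsilon m\lambda/3600$ for a small constant $\varepsilon$. Obtain $x'$ by replacing $x_j$ with $\lceil\varepsilon m\lambda\rceil$. By (2) and $F\ge-O(KE)$, we have $\Phi(x,F)\le\Phi(x,0)+O(KE)$. By (1) and (2),
$$\Phi(x',0)-\Phi(x,0)\ge\big(\sqrt\varepsilon/10-O(\varepsilon)\big)\,m\sqrt\lambda.$$
This contradicts (3). Thus $x_j=\Omega(m\lambda)$ for all $j$.

*Run lengths.* Within one link, let $\mu$ be the greatest length of a piece. Let $\nu$ be the least length of a piece other than the first and last. The bounds on $x_j$ give $\mu=\Omega(\lambda)$ and $\nu=O(K\lambda)$. We claim that $\mu\le4B^4\nu$.

If $\mu\neq\nu$, recolor the piece of length $\nu$, merging it with its two neighbors. This frees two runs and costs at most $B\sqrt\nu$ by (R4). Use the freed runs to recolor a substring of the longest piece, saving at least $\sqrt\mu/B$ by (R5). Near-optimality gives $\sqrt\mu/B\le B\sqrt\nu+2K$, which implies the claim.

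Hence $\nu=\Omega(n^{0.906})$ and $\mu=O(n^{0.924})$. ∎

A parse is *compatible* with a probe $\pi$ if each arm piece is a subsequence of the corresponding arm of $q_{b,\pi}$.

**Lemma 4.6.** *For regular $s$, the value $c(s,q_{b,\pi})$ is the minimum cost of a parse compatible with $\pi$. Every parse attaining this minimum is near-optimal.*

*Proof.* First replace each $L$ by $L^\infty$, obtaining $q^\infty_{b,\pi}$. A compatible parse gives an alignment of the same cost.

Conversely, split an optimal alignment using (C1). A probed arm is a concatenation of two alternating sequences. Apply Lemma 2.3 to each, moving the left remainder into the preceding run of 0's and the right remainder into the following one. An unprobed arm sends its remainder to an adjacent link. The cost does not increase, and the result is a compatible parse. So the first statement holds for $q^\infty_{b,\pi}$.

By (C3), $c(s,q^\infty_{b,\pi})\le c(s,q^\infty_{b,0})+2K$, so a minimizing parse is near-optimal. By Lemma 4.5 its run pieces fit into runs of length $P$, giving $c(s,q_{b,\pi})\le c(s,q^\infty_{b,\pi})$. The reverse inequality is (C3). ∎

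### 4.3 Separation

From now on, "optimal" and "near-optimal" refer to confined parses. For regular sequences this changes nothing.

We describe the cuts of a confined parse by slots. The confined parses for template $b$ and their costs are then determined by the *window data*: the contents of $W_{b,1},\dots,W_{b,K},W_*$, together with the values $c(s_{>p},T)$ for slots $p$ of $W_*$.

**Definition 4.7 (Separated Template).** A template is *separated* for $s$ if, for each link $j$, some character $\chi_j$ of $s$ lies in the first piece of color 1 of link $j$ in every near-optimal parse.

**Lemma 4.8 (Additivity).** *If $s$ is regular and template $b$ is separated, then*
$$c(s,q_{b,\pi})=c(s,q_b)+\sum_{j=1}^{K-1}\Delta_j(\pi_j)$$
*for functions $\Delta_j$, depending on $s$ and $b$, with $\Delta_j(0)=0$.*

*Proof.* By Lemma 4.6, we may minimize over the compatible parses that place every $\chi_j$ as in Definition 4.7. The characters $\chi_j$ cut such a parse into parts that can be chosen independently. Each part contains exactly one arm. ∎

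Call a cell of $W_{b,1},\dots,W_{b,K}$ *free* if it has one character and both neighboring cells are $10$. Flipping a free cell changes no cell boundary, so it preserves the set of free cells. A *cube* is the set of sequences obtained from one sequence by all such flips.

**Lemma 4.9 (Separation).** *Fix a template, stretched or not. In every cube, the fraction of sequences that are regular but not separated is $O(n^{-0.3})$.*

*Proof.* We may assume that the cube contains a regular sequence. Divide each window $W_{b,j}$ into blocks of $R=\lceil n^{0.9}\rceil$ characters, discarding the remainder. By (R5), each block contains at least $R/100$ free cells.

For a block $I$, let $Y_1$ be the minimum cost of a confined parse in which $I$ lies inside a piece of color 1. Let $Y_0$ be the minimum cost of one in which $I$ meets no piece of color 1. We ignore blocks for which either family is empty.

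The two families of parses are the same throughout the cube. Flipping a free cell of $I$ from 0 to 1 decreases $Y_1$ by 1 and does not decrease $Y_0$. After we fix the free cells outside $I$, each level set of $Y_0-Y_1$ is therefore an antichain. Sperner's theorem gives
$$\Pr\big[|Y_0-Y_1|\le2K\big]=O(K/\sqrt R).$$
There are at most $n/R$ blocks. So with probability $1-O(n^{-0.34})$, this event occurs for none of them.

Suppose that this is the case and that $s$ is regular. Take two near-optimal parses, and let $U,U'$ be the unions of their pieces of color 1 in link $j$. No block lies in $U\setminus U'$ or in $U'\setminus U$. Hence every interval contained in either set is shorter than $2R$.

By Lemma 4.5, each of $U,U'$ consists of $m$ intervals, whose lengths and gaps all exceed $5R$. It follows that each interval of either set meets exactly one interval of the other. In particular, the two first intervals meet, and their corresponding endpoints differ by less than $2R$. Fix one near-optimal parse, and let $\chi_j$ be the middle character of its first interval. ∎

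### 4.4 Locking

**Definition 4.10 (Locked Arm).** Arm $j\in[K-1]$ of template $b$ is *locked at $z$* if, in every optimal parse, its piece meets exactly the cells $z+1,\dots,z+A$. The pair $(b,j)$ is *good* if template $b$ is separated and arm $j$ is locked at some $z$.

Whether $(b,j)$ is good, and the value of $z$, depend only on the window data of template $b$.

**Lemma 4.11.** *Let $s$ be regular, and let $(b,j)$ be good with arm $j$ locked at $z$. For every slot $p$ of segment $j$, we have $\Delta_j(p-2z)=0$ if and only if $p$ is unoccupied.*

*Proof.* Probe only arm $j$. By Lemma 4.6, $\Delta_j(p-2z)=0$ exactly when some optimal parse is compatible with this probe. In any optimal parse, the piece of arm $j$ contains segment $j$ and has $A$ cells. Its unique embedding into $(10)^A$ uses position $p-2z$ exactly when slot $p$ is occupied. ∎

**Lemma 4.12 (Many Good Pairs).** *There is a constant $c_1>0$ such that the following holds for every $\ell\in[0.8n,0.9n]$. All but an $\exp(-\Omega(B))$ fraction of $s\in\{0,1\}^\ell$ are strongly regular and have, for every $j\in[K-1]$, at least $c_1B$ templates $b$ for which $(b,j)$ is good.*

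*Proof.* Take a uniform infinite sequence. Let $s^{(y)}$ consist of its first $N$ cells followed by the next $y$ characters. If the prefix of length $\ell$ is regular, then by (R1) it equals $s^{(y)}$ for some $y\in[0.13n,0.24n]$. By a union bound, it suffices to prove the conclusion for $s=s^{(y)}$ with one fixed $y$ in this range.

This $s$ is strongly regular except with probability $\eta=\exp(-\Omega(B^2))$. Let $\omega$ record all cells of the infinite sequence outside the windows $W_{b,j}$, including those of $W_*$. Except with probability $\sqrt\eta$, we have $\Pr[s\text{ is not regular}\mid\omega]\le\sqrt\eta$. Fix such an $\omega$; all probabilities below are conditional on it.

Each valid filling of the windows has probability proportional to $2^{-k}$, where $k$ is its number of characters. Validity constrains only adjacent cells. Thus the windows are independent, and the distribution is uniform within each cube. In particular, for fixed $j$, the events "$(b,j)$ is good" are independent over $b$.

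**Claim 4.13.** *For each $b$ and $j$, with probability $\Omega(1)$ the sequence $s$ is regular and arm $j$ of template $b$ is locked.*

*Proof of claim.* We first note that, for a regular sequence, any optimal parse can be *filled* so that the piece of arm $j$ consists of exactly $A_j$ whole cells. To do so, move adjacent characters from the links into this piece one at a time. The cost never increases, so each parse obtained is optimal, and by Lemma 4.5 the links never become empty. No character moved in this way had positive cost.

Stretch arm $j$ to $A+3$. By Lemma 4.9, with probability $1-o(1)$ the sequence $s$ is regular and the stretched template is separated. For each such $s$, choose a filled optimal parse. Let $z+1,\dots,z+A+3$ be the cells of its arm $j$, and let $\mathrm{OPT}$ be its cost.

Construct $\tilde s$ as follows.

1. Insert the three cells $0,\,0,\,\mathbf{10}$ after cell $z$. If cell $z$ is $1$, also insert a 0 to turn it into $10$.
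2. Insert the three cells $10,\,\mathbf{10},\,0$ after the original cell $z+A+3$.
3. Delete the last three original cells of $W_{b,j}$ and the first three original cells of $W_{b,j+1}$. In each of these windows, replace the remaining cell next to the deletion by $10$.

This is a valid filling with the same $\omega$, and its probability is within a constant factor of that of $s$. The inserted cells have indices $z+i$ and $z+A+i$ for $i=1,2,3$. The two bold cells have indices $z+3$ and $z+A+2$.

We show that if $\tilde s$ is regular, then arm $j$ of the unstretched template is locked at $z+2$ for $\tilde s$.

Give arm $j$ the cells $z+3,\dots,z+A+2$. Put the inserted characters outside this range, all of which are 0's, into the adjacent pieces of color 0. This gives a parse of $\tilde s$ of cost $\mathrm{OPT}$.

Now take any optimal parse of $\tilde s$, and fill it. Its arm $j$ contains exactly one cell from each pair $\{z+i,\,z+A+i\}$. By confinement, it also contains the places changed in step 3. Undoing the construction thus gives a parse of $s$ for the stretched template, since arm $j$ loses three cells and regains six.

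The cost of this parse is at least $\mathrm{OPT}$. It also equals the cost of the parse of $\tilde s$, which is at most $\mathrm{OPT}$, minus the cost of the inserted characters. We draw two conclusions.

- The inserted characters have zero cost, both before and after filling.
- The resulting parse of $s$ is optimal. By separation, it places $\chi_j$ in link $j$ and $\chi_{j+1}$ in link $j+1$. All inserted characters lie between these two, so they belong to link $j$, arm $j$ or link $j+1$.

The 1 in each bold cell has an inserted 0 on both sides. If it were outside arm $j$, zero cost would force it to form a piece of color 1 and length 1, contradicting Lemma 4.5. So arm $j$ meets cells $z+3$ and $z+A+2$ already before filling. It meets at most $A$ cells, and hence it is locked at $z+2$.

It remains to count preimages. Given $\tilde s$ and $z$, there are $O(1)$ possibilities for $s$. An irregular $\tilde s$ therefore has $O(n)$ preimages, and the sequences mapped to irregular images have total probability $O(n\sqrt\eta)=o(1)$. A regular image determines $z$ through its lock, so it has $O(1)$ preimages. The regular images consequently have total probability $\Omega(1)$. This proves the claim.

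By Claim 4.13 and Lemma 4.9, each pair $(b,j)$ is good with probability $\Omega(1)$. A Chernoff bound over $b$ and a union bound over $j$ complete the proof. ∎

### 4.5 Recovering the Input Sequence

*Proof of Proposition 4.2.* Fix $s$ satisfying Lemma 4.12. Let $s'$ be any binary sequence with the same answers to the direct queries. Then $|s'|=|s|$. By Lemma 2.4, the two sequences agree on all cells $t\le N$ outside the segments, and they have the same window data for every template.

**Claim 4.14.** *The sequence $s'$ is regular.*

*Proof of claim.* Conditions (R4) and (R5) concern only the windows. For the others, we use the direct queries at multiples of $\Gamma$. They show that the $i$-th characters of $s$ and $s'$ occupy slots within $\Gamma$ of each other. They also show that prefixes of equal length have imbalances within $O(\Gamma)$.

For substrings at the same positions, the numbers of cells therefore differ by $O(\Gamma)$. Their gains against $L^\infty$ differ by $O(m\Gamma)$, since such a gain is a maximum of signed sums of $2m+1$ half-imbalances. By the queries $\alpha_pT$ and (C3), suffixes of equal length have gains against $T$ within $O(\Gamma)$.

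All these errors are $o(E)$, and $s$ is strongly regular. This proves the claim.

It follows that $s$ and $s'$ have the same separated templates, the same locks, and the same values $c(\cdot,q_b)$. By Lemmas 4.5 and 4.6, the answers of $s'$ to the weighing queries depend only on which of its first $2N$ slots are occupied. It therefore suffices to eliminate one $s'$ for each such occupancy pattern.

Suppose that the patterns of $s$ and $s'$ differ in $D_j$ slots of segment $j$, with $D=\sum_jD_j\ge1$. Put
$$\Lambda_b=\sum_{j:\,(b,j)\text{ good}}\frac{D_j}{4A}.$$
If $\Lambda_b>0$, then template $b$ is separated. By Lemma 4.8, the two answers to a random $q_{b,\pi}$ differ by $\sum_jZ_j$, where $Z_j=\Delta_j(\pi_j)-\Delta'_j(\pi_j)$ and the prime refers to $s'$.

The $Z_j$ are independent, and each vanishes with probability at least $1/2$. For good $(b,j)$, Lemma 4.11 gives $\Pr[Z_j\ne0]\ge D_j/(4A)$. By Lemma 2.6, the answers agree with probability at most $(1+\Lambda_b)^{-1/2}$.

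We have $0\le\Lambda_b\le D/(4A)$ and $\sum_b\Lambda_b\ge c_1BD/(4A)$. By concavity of the logarithm, $s'$ survives all weighing queries with probability at most
$$\prod_b(1+\Lambda_b)^{-J/2}\le\Big(1+\frac D{4A}\Big)^{-c_1JB/2}.\tag{4}$$

*Case 1: $D\le4A\sqrt K$.* Here $\log(1+D/(4A))\ge D/(4A\sqrt K)$, so (4) is at most $\exp(-\Omega(D\sqrt K/\log n))$. There are at most $(2N)^D$ patterns for each $D$. The total over this case is at most $e^{-B}$.

*Case 2: $D>4A\sqrt K$.* Here $\log(1+D/(4A))=\Omega(\log n)$, so (4) is at most $2^{-2n}$ once $C$ is large enough. There are at most $2^{2N}\le2^{1.1n}$ patterns.

Thus, except with probability $O(e^{-B})$ over the probes, every sequence consistent with all answers agrees with $s$ on the first $N$ cells. These cells contain at least $n/2$ characters.

Average over $s$ and sum over $\ell$. Some choice of probes then has failure fraction $\exp(-\Omega(B))$ for every $\ell\in[0.8n,0.9n]$ at once. The total number of queries is $JB+O(n^{0.996})=O(n/\log n)$. ∎

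## 5 Hardness of Non-Adaptive Recovery over Large Alphabets

*Proof of Theorem 1.2.* By Yao's principle, it suffices to give an input distribution that is hard for deterministic query sets.

**Input construction.** Put $R=\lfloor\sqrt{\min(\sigma,n)}\rfloor$. Choose distinct $a,b\in\Sigma$ uniformly, and independently choose a uniform integer $\ell\in[n/2,n]$. Let $s$ be the first $\ell$ characters of
$$a^Rb^Rx_1\;a^Rb^Rx_2\;a^Rb^Rx_3\cdots,$$
where the $x_i\in\{a,b\}^R$ are independent and uniform. Given $(a,b,\ell)$ and for large $n$, the input is uniform over at least $2^{n/7}$ sequences.

In a query $q$, *mark* the occurrences of $a$ and $b$, and let $k$ be the number of marks. Call $q$ *blind* if all of the following hold.

1. $k\le R/100$.
2. $\big||q|-\ell\big|\ge20Rk$.
3. None of the first or last $10R$ positions of $q$ is marked.
4. No $a$ and $b$ in $q$ are within distance $10R$.

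Blindness depends only on $(a,b,\ell)$.

**Claim 5.1.** *If $q$ is blind, then $d_L(s,q)=\max(|q|,\ell)-k$.*

*Proof of claim.* Only marks can be matched, which gives the inequality $\ge$. For equality, we align every character of the shorter sequence while matching all marks. The case $k=0$ is immediate.

If $|q|\le\ell-20Rk$, align $q$ greedily from left to right. Before each mark, we skip fewer than $3R$ characters of $s$ to reach a match, so $s$ is long enough.

Suppose instead that $|q|\ge\ell+20Rk$. Split the marks into $t\le k$ clusters, breaking wherever consecutive marks are more than $10R$ apart. By condition 4, each cluster uses one character. The clusters span at most $10Rk$ positions in total. The stretches before, between and after them have lengths $g_0,\dots,g_t\ge10R$.

We have
$$5R(t+1)\le10Rk\le\ell\le|q|-20Rk\le\sum_i(g_i-5R).$$
So we can choose integers $\ell_i\in[5R,\,g_i-5R]$ with sum $\ell$.

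The $4R$ characters of $s$ after position $\ell_0+\dots+\ell_{i-1}$ contain both $a^R$ and $b^R$. Match the marks of cluster $i$ to consecutive characters of the appropriate run. The remaining stretches of $s$ have lengths at most $\ell_i+4R\le g_i$, so they fit into the corresponding stretches of $q$. This proves the claim.

For a fixed query of length $O(n)$, we have $\mathbb Ek=O(n/\sigma)$. We bound the probability that each condition fails.

- Condition 1 fails with probability $O(n/(\sigma R))$, by Markov's inequality.
- Condition 2 fails with probability $O(R\,\mathbb Ek/n)=O(R/\sigma)$, since $\ell$ is uniform.
- Condition 3 fails with probability $O(R/\sigma)$.
- Condition 4 fails with probability $O(nR/\sigma^2)$, by a union bound over $O(nR)$ pairs of positions.

Since $R^2\le\min(\sigma,n)$, each of these bounds is $O(n/(\sigma R))$.

Now take any set of at most $\varepsilon\sigma R/\log n$ queries. With probability at least $0.9$, only $O(\varepsilon n/\log n)$ of them are not blind. Given $(a,b,\ell)$, blind queries have fixed answers, and every other query has at most $n+1$ possible answers. The success probability is therefore at most $0.1+2^{O(\varepsilon n)-n/7}$. This is below $2/3$ for a sufficiently small constant $\varepsilon$. ∎

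## 6 Related Work

The closest works are [1] and [2]. Our direct queries use the alternating prefix and constant suffix of [2]. Ruth and Lladser [3] studied worst-case non-adaptive recovery as the metric dimension of the Levenshtein graph, and proved a counting lower bound and an $O(\sigma n^2)$ upper bound. Theorem 1.2 also bounds that metric dimension from below. Theorem 1.1 shows that $O(n/\log n)$ sequences, of length $O(n)$, resolve almost all vertices of the binary graph. Goodrich [11] studied adaptive recovery from longest common subsequence scores.

Several ingredients of our analysis are classical. The union bound in Section 4.5 follows the random coin-weighing argument of Erdős and Rényi [4]. The use of Sperner's theorem in Lemma 4.9 is Erdős's approach to the Littlewood–Offord problem [9]. Claim 4.13 is a local modification argument, of the kind used in first-passage percolation [10].

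## 7 Open Problems

First, the worst-case non-adaptive complexity for binary inputs remains between $\Omega(n/\log n)$ and $2n+2$. Our links rely on large fluctuations of the imbalance walk, which periodic and well-balanced inputs do not have. By Theorem 1.1, any stronger lower bound for queries of length $O(n)$ must come from an $\exp(-n^{\Omega(1)})$ fraction of the inputs.

Second, we would like an explicit query set of size $O(n/\log n)$ with a polynomial-time decoder, as is known for coin weighing.

Third, for $\sigma\ge n$, applying the one-extra-character queries of [1] to each character uses $O(\sigma n)$ queries. This leaves a gap of $\sqrt n\log n$ from Theorem 1.2. It is also open whether a polynomial adaptivity gap persists when the input length is known, or when queries may be arbitrarily long.
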